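\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title[Faithful representations of loop braid groups]{On faithful
representations of loop braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the loop braid group $C_n\subset\Aut(F_n)$, its subgroup $Cb_n$ of
basis conjugating automorphisms, and the triangular subgroup $Cb_n^+$. We prove
that for $n\geq4$ the groups $Cb_n$ and $C_n$, unlike the braid groups, have no
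faithful finite-dimensional unitary representations: every such representation
kills an inner automorphism $[[[x_1^k,x_2^k],x_3^k],x_4^k]$ with $k\geq 1$. A
family of representations of $Cb_3$ in $SO(8)$ shows that three letters do not
suffice here. Over an arbitrary field, a faithful representation of $Cb_n$ must
have degree greater than $\sqrt{n!}$, so no solution of the Yang--Baxter
equation yields faithful representations of all loop braid groups. On the other
hand, every group $Cb_n^+$ embeds in a compact unitary group. In particular
$Cb_n^+$ is linear, which answers a question of Bardakov and Mikhailov.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Conjugating automorphisms}
Let $F_n$, $n\geq 2$, be the free group with basis $x_1,\dots,x_n$. For $i\neq j$
let $\ve_{ij}$ be the automorphism which sends $x_i$ to $x_j^{-1}x_ix_j$ and
fixes the other letters. These automorphisms generate the \emph{group of basis
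conjugating automorphisms} $Cb_n$, also called the McCool group. By \cite{Mc}
its defining relations are
\begin{equation}\label{mccool}
[\ve_{ij},\ve_{kl}]=1,\qquad [\ve_{ij},\ve_{kj}]=1,\qquad
[\ve_{ij}\ve_{kj},\ve_{ik}]=1,
\end{equation}
where $i,j,k,l$ are distinct and $[a,b]=a^{-1}b^{-1}ab$. The elements
$\ve_{ij}$ with $i>j$ generate the \emph{triangular subgroup} $Cb_n^+$.

Adjoining the permutations of the basis to $Cb_n$ gives the \emph{group of
conjugating automorphisms} $C_n$. It contains the braid group $B_n$. It is also
the group of motions of $n$ unlinked oriented circles in $\mathbb R^3$, and is
known as the \emph{loop braid group} or the \emph{welded braid group}.

We compose automorphisms from right to left and identify $f\in F_n$ with the
inner automorphism $w\mapsto fwf^{-1}$. Then $F_n$ is a normal subgroup of
$Cb_n$ with trivial centralizer, and
\begin{equation}\label{inner}
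x_j^{-1}=\prod_{i\neq j}\ve_{ij},\qquad [\ve_{ij},x_l]=1\quad\text{for }l\neq i.
\end{equation}
All representations in this paper are finite-dimensional, and unitary always
refers to a positive definite form.

\subsection{Earlier work on linearity}
Formanek and Procesi \cite{FP} proved that $\Aut(F_n)$ is not linear for
$n\geq3$. Bardakov and Mikhailov \cite{BM} extended this to the group $IA(F_n)$
and to many groups $\Aut(G*\mathbb Z)$; a different approach to the latter
groups is due to Avni and Gelander \cite{AG}. All these arguments use
automorphisms of the form $x\mapsto xa$, which are absent from $C_n$. In the
opposite direction, the braid groups are linear by the theorem of Bigelow and
Krammer \cite{Big,Kr}. Budney \cite{Bud} showed that the faithful
Lawrence--Krammer representation can be made unitary.

The linearity of $Cb_n$ and $C_n$ for $n\geq3$ is a long-standing problem, see
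\cite{BM,AM,Sy}. It has been approached mainly through particular
constructions. Bardakov \cite{Bar} studied extensions of the Lawrence--Krammer
representation to $C_n$; for $n\geq 4$ he obtained them only under restrictions
on the parameters. Bellingeri and Souli\'e \cite{BS} found that the second
iteration of the Long--Moody construction for $C_n$ gives nothing beyond the
Burau representation. K\'ad\'ar, Martin, Rowell and Wang \cite{KMRW} studied the
local representations, which come from solutions of the Yang--Baxter equation.
Sysoeva \cite{Sy} studied irreducible representations of small degree. Unitary
representations of $C_n$ are of separate interest, since they describe the
statistics of loop-like excitations in three-dimensional space \cite{BWC,KMRW}.

\subsection{Unitary representations}
Our main result is an obstruction which holds in every degree. \emph{For
$n\geq4$ no unitary representation of $Cb_n$ or $C_n$ is faithful}
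(Theorem~\ref{main}). More precisely, after the letters $x_i$ are replaced by
suitable powers, each simple factor of the closure of the image of $F_n$
involves at most three letters. The number three is attained
(Proposition~\ref{eight}).

The proof combines a Lie algebra version of the Fox calculus with a positive
trace. It reduces the theorem to a statement about three generators of a simple
Lie algebra, which is proved in Section~2. The rank inequality used there is an
elementary case of Scott's inequality \cite{Sc}.

\subsection{Arbitrary fields and the group $Cb_n^+$}
Without any assumption on the field or on the representation, we prove that
\emph{a faithful representation of $Cb_n$ has degree greater than $\sqrt{n!}$}
(Theorem~\ref{degree}). Hence every family of representations of the groups
$C_n$ whose degrees grow at most exponentially is unfaithful for large $n$. This
applies to all local representations, and to any analogue of the
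Lawrence--Krammer representation of polynomial degree.

Question~3 of \cite{BM} asks whether the groups $Cb_n^+$ are linear. We show
that \emph{every $Cb_n^+$ has a faithful unitary representation}
(Theorem~\ref{plus}). Thus the obstruction of Theorem~\ref{main} is present
neither in $B_n$ nor in $Cb_n^+$.

We do not decide whether $Cb_n$ itself is linear. Faithful non-unitary
representations of degree greater than $\sqrt{n!}$ are not excluded, and neither
are faithful unitary representations of $Cb_3$.

\section{Triples of generators of a simple Lie algebra}

\subsection{Special vectors}
In this section $\fl$ is a complex simple Lie algebra with a compact real form
$\fl_c$, and $Y_1,Y_2,Y_3\in\ii\fl_c$ are non-zero elements which generate
$\fl$. Let $N$ be a non-trivial irreducible $\fl$-module and let
$\chi=(\chi_1,\chi_2,\chi_3)\in\mathbb R^3$. The sum of the subspaces
$(Y_i+\chi_i)N$ is a non-zero submodule, so
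\begin{equation}\label{scott}
\sum_{i=1}^3\rk_N(Y_i+\chi_i)\geq\dim N .
\end{equation}
We call $\chi$ \emph{special} if equality holds for some such $N$.

For $Y\in\ii\fl_c$ let $Y^+$ be its conjugate in the dominant Weyl chamber.
Given $\chi$ and an orbit $\Omega$ of the Weyl group on weights, let
$f_i=f_i(\Omega)$ be the proportion of $\lambda\in\Omega$ with
$\lambda(Y_i^+)+\chi_i\neq0$.

\begin{lemma}\label{orbit}
If equality holds in \eqref{scott}, then
\begin{equation}\label{sum}
f_1+f_2+f_3=1
\end{equation}
for every Weyl orbit $\Omega$ of weights of $N$.
\end{lemma}

\begin{proof}
Equality means that the sum of the subspaces $(Y_i+\chi_i)N$ is direct. A vector
killed by $\sum(Y_i+\chi_i)$ is then a common eigenvector of the $Y_i$ or zero.
Hence this operator is invertible. For $s\in\mathbb R^3$ put
\[
p_\Omega(s)=\prod_{\lambda\in\Omega}
\Big(\lambda\big((s_1Y_1+s_2Y_2+s_3Y_3)^+\big)+s_1\chi_1+s_2\chi_2+s_3\chi_3\Big).
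\]
By Chevalley's restriction theorem this is a homogeneous polynomial of degree
$|\Omega|$. It is non-zero, since it divides $\det_N\sum s_i(Y_i+\chi_i)$.

The map $Y\mapsto Y^+$ does not increase distances. So, as $s_i\to+\infty$ with
the other two variables fixed, $(\sum s_jY_j)^+=s_iY_i^++O(1)$. It follows that
the degree of $p_\Omega$ in $s_i$ is at most $f_i|\Omega|$, whence
$f_1+f_2+f_3\geq1$. By assumption the average of $f_1+f_2+f_3$ over the weights
of $N$, counted with multiplicity, is $1$. So equality holds for every orbit.
\end{proof}

\subsection{The special vectors lie in a plane}

\begin{prop}\label{plane}
The special vectors do not span $\mathbb R^3$.
\end{prop}

\begin{proof}
The weights of a non-trivial irreducible module include either the orbit of a
non-zero minuscule weight or the orbit of short roots (all roots, in the simply
laced case). So every special vector satisfies \eqref{sum} for one of these
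orbits $\Omega$. Here all $f_i$ are positive, because $Y_i^+$ is not constant on
$\Omega$.

Suppose that $\Omega=-\Omega$, and let $\phi_i$ be the proportion of
$\lambda\in\Omega$ with $\lambda(Y_i^+)\neq0$. If $\chi_i\neq0$, then
$1-f_i\leq\phi_i/2\leq1/2$. By \eqref{sum} this happens for at most one $i$.
Thus, for a symmetric orbit and $\{i,j,l\}=\{1,2,3\}$,
\begin{equation}\label{sym}
\chi_i\neq0\quad\Longrightarrow\quad
\chi_j=\chi_l=0\ \text{ and }\ \phi_j+\phi_l=1-f_i\leq\phi_i/2 .
\end{equation}

\smallskip
\noindent 1) \emph{Orbits which do not occur.} Suppose that $\fl$ is exceptional,
or that $\Omega$ is the set of roots of $D_4$, or that $\Omega$ is a half-spin
orbit of $D_r$ with $r\geq5$. Let $\mu_e$ be the $e$-th moment of
$u=\lambda(Y_i^+)$, where $\lambda$ is uniformly distributed on $\Omega$. We
claim that
\[
\mu_1=\mu_3=0,\qquad \mu_4<3\mu_2^2 .
\]
An exceptional Weyl group has no basic invariants of degree $1$, $3$ or $4$. So
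the first four moments on its orbits are those of the uniform measure on a
sphere, and $\mu_4=\frac{3r}{r+2}\mu_2^2$, where $r$ is the rank. The roots of
$D_4$ form an orbit of the Weyl group of type $F_4$. For a half-spin orbit
$u=\sum\pm y_a$, where any four signs are independent, so the odd moments in
question vanish and $\mu_4=3\mu_2^2-2\sum y_a^4$. This proves the claim. Now the
Cauchy--Schwarz inequality gives
\[
f_i\geq\frac{\big(\mathbb E(u+\chi_i)^2\big)^2}{\mathbb E(u+\chi_i)^4}
=\frac{(\mu_2+\chi_i^2)^2}{\mu_4+6\mu_2\chi_i^2+\chi_i^4}>\frac13
\]
for each $i$, contrary to \eqref{sum}.

\smallskip
\noindent 2) \emph{Types $B_r$, $C_r$ $(r\geq2)$ and $D_r$ $(r\geq4)$.} All the
remaining orbits are symmetric. By \eqref{sym}, the special vectors which belong
to a given orbit lie on one coordinate axis, namely the one with the largest
$\phi_i$. Outside type $D_4$ only two orbits remain, and we are done.

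In type $D_4$ three orbits remain, each of the form
$\{\pm e_1,\dots,\pm e_4\}$ for an orthogonal basis $e_1,\dots,e_4$. If such an
orbit has a non-zero special vector, then \eqref{sym} gives
$\phi_j=\phi_l=1/4$. So two of the three elements $Y_1^+,Y_2^+,Y_3^+$ are
proportional to vectors of the orbit. Vectors of different orbits are not
proportional, so this can happen for one orbit only.

\smallskip
\noindent 3) \emph{Type $A$.} Let $\fl=\mathfrak{sl}_q$. Regard $Y_i^+$ as a
real function on $\{1,\dots,q\}$ and choose a value $\theta_i$ which it takes
most often. Call the points where $Y_i^+\neq\theta_i$ \emph{exceptional} for
$Y_i$, and let $\nu_i\geq1$ be their number. Number the generators so that
$\nu_1,\nu_2\leq\nu_3$. We shall prove that for every special vector
$(\chi_1,\chi_2)$ is a multiple of $(\theta_1,\theta_2)$. Below
$\{i,j\}=\{1,2\}$, so that
\begin{equation}\label{ij}
1-f_i=f_3+f_j .
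\end{equation}

Let $\Omega$ be the set of roots, and suppose that $\chi_i\neq0$. Of two opposite
roots at most one takes the value $-\chi_i$ on $Y_i^+$, and such a root involves
an exceptional point. Hence $1-f_i\leq\nu_i/q$. By \eqref{sym} we have
$\chi_3=0$, so $f_3\geq\nu_3/(q-1)$. This contradicts \eqref{ij}. Thus
$\chi_1=\chi_2=0$.

Let $\Omega$ be minuscule. Replacing $(\Omega,\chi)$ by $(-\Omega,-\chi)$ if
necessary, we identify $\Omega$ with the set of $m$-element subsets
$I\subset\{1,\dots,q\}$, where $m\leq q/2$. The value of $I$ on $Y_i^+$ is the
sum of $Y_i^+$ over $I$. Except when $(q,m)=(4,2)$, we shall show that
$\chi_i=-m\theta_i$. If $m=1$ and $\chi_i\neq-\theta_i$, then
$1-f_i\leq\nu_i/q\leq\nu_3/q\leq f_3$, contrary to \eqref{ij}. So let $m\geq2$.

Fix $t$ disjoint pairs of points. Say that $I$ \emph{splits} a pair if it
contains exactly one of its points. Let $S(t)$ be the proportion of the sets $I$
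which split at least one pair. Let $\eta(t)$ be the proportion of those which
split no pair and contain at least one pair.

For $l=1,2,3$ put $t_l=\min(\nu_l,\lfloor q/2\rfloor)$. There are $t_l$ disjoint
pairs on each of which $Y_l^+$ takes two different values. Indeed, if
$\nu_l\leq q/2$, we pair each exceptional point with a non-exceptional one.
Otherwise we order the points by value and pair $a$ with $a+\lceil q/2\rceil$.
Interchanging the two points of the first pair split by $I$ is an involution
which changes the sum over $I$. Therefore
\begin{equation}\label{half}
f_l\geq\tfrac12S(t_l)\geq\tfrac12S(1)=\frac{m(q-m)}{q(q-1)} .
\end{equation}
If $(q,m)=(4,2)$, this gives $f_1=f_2=f_3=1/3$. The orbit is then symmetric, so
$\chi=0$ by \eqref{sym}.

In the other cases suppose that $\chi_i\neq-m\theta_i$. Every set $I$ with sum
$-\chi_i$ meets one of the pairs chosen for $Y_i$. For $\nu_i\leq q/2$ this holds
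because $I$ contains an exceptional point, and for $\nu_i>q/2$ because at most
one point is unpaired. Hence
$1-f_i\leq\frac12S(t_i)+\eta(t_i)\leq f_3+\eta(t_i)$, and \eqref{ij} gives
\begin{equation}\label{eta}
f_j\leq\eta,\qquad\text{where }\eta=\eta(t_i).
\end{equation}

To estimate $\eta$, take a set $I$ counted by it. Remove a point which belongs to
a pair, and insert any point not in $I$. There are at least $2(q-m)$ ways to do
this, and the new set splits one or two pairs. It arises in at most $m-1$ ways in
the first case and in at most $2$ ways in the second. Therefore
\[
2(q-m)\,\eta\leq\max(2,m-1)\,(1-\eta).
\]

For $m=2$ and $q>4$ we get $\eta\leq\frac1{q-1}<\frac{2(q-2)}{q(q-1)}$, so
\eqref{eta} contradicts \eqref{half}. For $m\geq3$ we have $q\geq6$ and
\[
\eta\leq\frac{m-1}{2q-m-1}\leq\frac{2(m-1)}{3q-2}<\frac{2m}{3q}.
\]
If $\nu_j=1$, then $Y_j^+$ takes two values on $\Omega$, with frequencies $m/q$
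and $1-m/q$, so $f_j\geq m/q$. If $\nu_j\geq2$, then
\[
f_j\geq\tfrac12S(2)=S(1)\Big(1-\frac{(m-1)(q-m-1)}{(q-2)(q-3)}\Big)
\geq\frac23\,S(1)\geq\frac{2m}{3q}.
\]
Both estimates contradict \eqref{eta}, and the proof is complete.
\end{proof}

\section{The group $Cb_4$ has no faithful unitary representation}

\subsection{Passing to logarithms}
Let $V$ be a finite-dimensional Hermitian space. Call a system of Hermitian
operators $X_1,\dots,X_n$ on $V$ \emph{admissible} if for all $i\neq j$ there is
an operator $X_{ij}$ such that
\begin{equation}\label{adm}
[X_{ij},X_i]=[X_j,X_i],\qquad [X_{ij},X_l]=0\quad\text{for }l\neq i .
\end{equation}
Brackets of operators are Lie brackets here. A subsystem of an admissible system
is admissible.

\begin{lemma}\label{log}
For every representation $\rho:Cb_n\to U(V)$ there are $k\geq1$ and an admissible
system $X_1,\dots,X_n$ such that $\rho(x_j^k)=\exp(\ii X_j)$, and the closure of
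$\langle\rho(x_j^k)\rangle$ contains $\exp(\ii\mathbb RX_j)$.
\end{lemma}

\begin{proof}
The eigenvalues of all the operators $\rho(\ve_{ij})$ generate a finitely
generated subgroup $\Lambda$ of the circle. Let $k$ be the order of its torsion
subgroup. There is a homomorphism $\ell:\Lambda\to\mathbb R$ with
$e^{\ii\ell(\lambda)}=\lambda^k$. Applying $\ell$ to eigenvalues, put
\[
X_j=\ell(\rho(x_j)),\qquad X_{ij}=-\ell(\rho(\ve_{ij})).
\]
For fixed $j$ the operators $\rho(\ve_{ij})$ are simultaneously diagonalizable.
So \eqref{inner} gives $X_j=\sum_{i\neq j}X_{ij}$ and $[X_{ij},X_l]=0$ for
$l\neq i$, and \eqref{adm} follows. Every multiplicative relation among the
numbers $\lambda^k$ implies the corresponding additive relation among the numbers
$\ell(\lambda)$. The last assertion now follows from Kronecker's theorem.
\end{proof}

\subsection{Admissible systems of four operators}
A complex Lie algebra generated by Hermitian operators is the complexification
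of a subalgebra of $\mathfrak u(V)$. So it is the direct sum of its center and of
simple ideals, and each summand is closed under taking adjoints.

\begin{prop}\label{four}
Let $X_1,X_2,X_3,X_4$ be an admissible system, and let $\fh$ be the complex Lie
algebra generated by $X_1,X_2,X_3$. Let $\fl$ be a simple ideal of $\fh$ in which
the components $Y_1,Y_2,Y_3$ of $X_1,X_2,X_3$ are all non-zero. Then
$[\fl,X_4]=0$.
\end{prop}

\begin{proof}
Write $Z=X_4$ and suppose that $[\fl,Z]\neq0$. We shall construct special vectors
for $Y_1,Y_2,Y_3$ which span $\mathbb R^3$, contrary to Proposition~\ref{plane}.
The indices $i,j$ run over $1,2,3$.

\smallskip
\noindent 1) \emph{A positive trace.} Give $\End V$ the inner product
$\tr(uv^*)$. The operators $\xi_i=\ad X_i$ on $\End V$ are Hermitian, so they
generate a semisimple unital $*$-algebra $\mathcal A$. Put
\[
\tau(a)=\tr\big(Z\cdot a(Z)\big),\qquad a\in\mathcal A .
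\]
Then $\tau(a^*a)=\|a(Z)\|^2$. By \eqref{adm}, the operator $D=\ad X_{4j}$
commutes with $\mathcal A$, and $D(Z)=\xi_j(Z)$. Both $D$ and $\xi_j$ are skew
for the bilinear form $\tr(uv)$. Hence
\[
\tau(a\xi_j)=\tr\big(Z\cdot Da(Z)\big)=-\tr\big(D(Z)\cdot a(Z)\big)
=-\tr\big(\xi_j(Z)\cdot a(Z)\big)=\tau(\xi_ja).
\]
So $\tau$ is a positive trace on $\mathcal A$:
\[
\tau=\sum_Nc_N\tr_N,\qquad c_N>0,
\]
where $N$ runs over some of the simple $\mathcal A$-modules. We have $a(Z)=0$ if
and only if $a$ vanishes on all these modules. Each $N$ is an irreducible
$\fh$-module with an inner product for which the $\xi_i$ are Hermitian. Let
$\mathcal N$ be the set of those $N$ in the sum on which $\fl$ acts
non-trivially. It is not empty, since $[\fl,Z]\neq0$.

\smallskip
\noindent 2) \emph{Fox derivatives.} Let $\mathfrak f$ be the free Lie algebra on
$e_1,e_2,e_3$, and let $u\mapsto\bar u$ be the epimorphism onto $\fh$ with
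$\bar e_j=X_j$. Define linear maps $\partial_i:\mathfrak f\to\mathcal A$ by
\[
\partial_ie_j=\delta_{ij}\xi_j,\qquad
\partial_i[u,v]=(\ad\bar u)\,\partial_iv-(\ad\bar v)\,\partial_iu .
\]
Then
\begin{equation}\label{fox}
[\bar u,X_{i4}]=(\partial_iu)(Z),
\end{equation}
because both sides are $1$-cocycles on $\mathfrak f$, and they agree on the
generators by \eqref{adm}. Since $X_{i4}$ commutes with $Z$, we obtain
\begin{equation}\label{zero}
\tau(\partial_iu)=\tr\big(Z[\bar u,X_{i4}]\big)=0 .
\end{equation}

If $\bar u=0$, then \eqref{fox} shows that $\partial_iu$ vanishes on every $N$.
So $\partial_i$ induces a $1$-cocycle on $\fh$ with values in $\End N$, where
$\fh$ acts by left multiplication. If $N\notin\mathcal N$, this cocycle vanishes
on $\fl=[\fl,\fl]$. If $N\in\mathcal N$, the Casimir element of $\fl$ is
invertible on $N$, so $H^1(\fh,N)=0$. The cocycle then has the form
$h\mapsto hP_i$ with $P_i\in\End N$. Evaluating it on the generators and taking
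adjoints, we get on $N$
\begin{equation}\label{proj}
\xi_jP_i=\delta_{ij}\xi_j=P_i^*\xi_j .
\end{equation}
Thus the sum $\xi_1N+\xi_2N+\xi_3N$ is direct. It is a non-zero submodule, so
\begin{equation}\label{direct}
N=\xi_1N\oplus\xi_2N\oplus\xi_3N,
\end{equation}
and the $P_i^*$ are the projections onto the summands. Formula \eqref{zero} and
its complex conjugate give
\begin{equation}\label{orth}
\sum_{N\in\mathcal N}c_N\tr_N(hP_i)=\sum_{N\in\mathcal N}c_N\tr_N(hP_i^*)=0,
\qquad h\in\fl .
\end{equation}

\smallskip
\noindent 3) \emph{Each $N\in\mathcal N$ gives a special vector.} Write
$\fh=\fl\oplus\fl'$, $X_i=Y_i+Y_i'$ and $N=M\otimes M'$, where $M$ and $M'$ are
irreducible modules over $\fl$ and $\fl'$. Let $a_i$ run independently over the
eigenvalues of $Y_i'$ on $M'$, counted with multiplicity. By \eqref{direct}, the
average of $\sum_i\rk_M(Y_i+a_i)$ equals $\dim M$. By \eqref{scott}, every one of
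these sums equals $\dim M$. So $\rk_M(Y_i+a_i)$ does not depend on the choice of
$a_i$.

These three ranks are positive, so two of them are smaller than $\frac12\dim M$.
For such an index $i$ only one value of $a_i$ is possible, that is, $Y_i'$ is a
scalar on $M'$. So $\fl'$ acts on $M'$ by commuting operators, and $\dim M'=1$.
We conclude that on $N$
\[
\xi_i=Y_i+\chi_i^N,
\]
where $\chi^N\in\mathbb R^3$ is a special vector.

\smallskip
\noindent 4) \emph{These vectors span $\mathbb R^3$.} By \eqref{direct}, the
operator $w=\xi_1+\xi_2+\xi_3$ is invertible on each $N\in\mathcal N$. By
\eqref{proj} we have $wP_i=\xi_i=P_i^*w$. Put
$K_i=w^{-1}\xi_iw^{-1}=P_iw^{-1}=w^{-1}P_i^*$. Then
\[
\xi_jK_i=\delta_{ij}P_i^*,\qquad K_i\xi_j=\delta_{ij}P_i .
\]
Consider the linear form $\psi_i(h)=\sum_{N\in\mathcal N}c_N\tr_N(hK_i)$ on
$\fl$. By \eqref{orth},
\[
\psi_i([h,X_j])=\delta_{ij}\sum_{N\in\mathcal N}c_N\tr_N\big(h(P_i^*-P_i)\big)=0 .
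\]
So $\psi_i$ is an invariant linear form on a simple Lie algebra, and $\psi_i=0$.
Substituting $h=Y_j$, which acts on $N$ as $\xi_j-\chi_j^N$, we find
\[
\sum_{N\in\mathcal N}c_N\tr_N(K_i)\,\chi_j^N
=\delta_{ij}\sum_{N\in\mathcal N}c_N\dim\xi_iN .
\]
The last sum is positive. Hence each coordinate vector of $\mathbb R^3$ is a
linear combination of the special vectors $\chi^N$. This is the required
contradiction.
\end{proof}

\subsection{The kernel of a unitary representation}

\begin{theorem}\label{main}
Let $n\geq4$ and let $\rho:Cb_n\to U(V)$ be a unitary representation. Then there
is $k\geq1$ with the following properties.
\begin{enumerate}
\item The non-trivial element $[[[x_1^k,x_2^k],x_3^k],x_4^k]$ lies in the kernel
of $\rho$.
\item The closure $L$ of $\rho(\langle x_1^k,\dots,x_n^k\rangle)$ is connected.
In every non-abelian simple Lie quotient of $L$, at most three of the elements
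$\rho(x_i^k)$ have non-trivial image.
\end{enumerate}
In particular, $Cb_n$ and $C_n$ do not embed in any compact Lie group.
\end{theorem}

\begin{proof}
Take $k$ and $X_1,\dots,X_n$ from Lemma~\ref{log}. For a set $J$ of indices let
$\fh_J$ be the Lie algebra generated by the $X_j$ with $j\in J$. For $|J|=3$ let
$\mathfrak b_J$ be the sum of those simple ideals of $\fh_J$ in which all three
generators have non-zero components. By Proposition~\ref{four}, $\mathfrak b_J$
commutes with every $X_l$, $l\notin J$.

(1) Let $J=\{1,2,3\}$. The simply connected group with Lie algebra
$\fh_J\cap\mathfrak u(V)$ is the product of a vector group and of compact simple
groups. Consider its elements $g_j=\exp(\ii X_j)$. The commutator
$[[g_1,g_2],g_3]$ has trivial component in the vector group, and in every simple
factor where one of the $g_j$ has trivial component. So its image in $U(V)$ lies
in $\exp\mathfrak b_J$, and commutes with $\rho(x_4^k)=\exp(\ii X_4)$.

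(2) By Lemma~\ref{log}, $L$ is the closure of the group generated by the
one-parameter groups $\exp(\ii\mathbb RX_j)$. So it is connected, and its simple
quotients correspond to the simple ideals of
$\mathfrak g=\fh_{\{1,\dots,n\}}$. Let $\mathfrak s$ be such an ideal, with
projection $\pi:\mathfrak g\to\mathfrak s$. Suppose that $\pi(X_j)\neq0$ for at
least four indices $j$.

For $|J|=3$ the subalgebra $\pi(\mathfrak b_J)$ is an ideal of $\mathfrak s$. It
commutes with some non-zero $\pi(X_l)$, so it is zero. For $|J|=2$ and
$l\notin J$ we have $[[\fh_J,\fh_J],X_l]\subset\mathfrak b_{J\cup\{l\}}$. Hence
$\pi([\fh_J,\fh_J])$ commutes with all $\pi(X_l)$, $l\notin J$, and the same
argument shows that it is zero. Thus $\mathfrak s$ is abelian, which is absurd.
\end{proof}

\begin{cor}
Suppose that each of the groups $G_1,\dots,G_4$ has an element of infinite order.
Then $\Aut(G_1*G_2*G_3*G_4)$ has no faithful unitary representation. In
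particular, this holds for the automorphism group of a free product of at least
eight non-trivial groups.
\end{cor}

\begin{proof}
Choose $g_j\in G_j$ of infinite order. The automorphisms which conjugate $G_i$ by
$g_j$ and fix the other factors satisfy \eqref{mccool}. They act on the free
group $\langle g_1,\dots,g_4\rangle$ as the $\ve_{ij}$, so they generate a copy
of $Cb_4$.
\end{proof}

\subsection{An exceptional representation of $Cb_3$}
The commutator in Theorem~\ref{main} cannot be shortened.

\begin{prop}\label{eight}
There is a representation $\rho:Cb_3\to SO(8)$ such that
$\rho([[x_1^k,x_2^k],x_3^k])\neq1$ for all $k\geq1$.
\end{prop}

\begin{proof}
Let $a,b$ be unit quaternions, and let $q\in\mathbb H$ and $c\in\mathbb R$
satisfy $|q|^2+c^2=1$. Let the generators send $(u,v)\in\mathbb H\oplus\mathbb H$
to the following vectors:
\begin{align*}
\ve_{21}&:\ (au\bar a,\ v), & \ve_{31}&:\ (ua,\ av),\\
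\ve_{12}&:\ (bu\bar b,\ v), & \ve_{32}&:\ (ub,\ v\bar b),\\
\ve_{13}&:\ (uq+c\bar v,\ qv-c\bar u), & \ve_{23}&:\ (u\bar q+cv,\ vq-cu).
\end{align*}
These maps lie in $SO(8)$. The two maps in each row commute, and their products
send $(u,v)$ to
\begin{gather*}
(au,\ av),\qquad (bu,\ v\bar b),\\
\big(u-2c^2\operatorname{Re}u+2c\operatorname{Re}(vq),\ \
qvq-c^2\bar v-2cq\operatorname{Re}u\big),
\end{gather*}
respectively. The first product commutes with $\ve_{23}$ and $\ve_{32}$, the
second with $\ve_{13}$ and $\ve_{31}$, and the third with $\ve_{12}$ and
$\ve_{21}$. These are all the relations \eqref{mccool} for $n=3$, so we obtain a
representation $\rho$. The three products are the operators $\rho(x_j)^{-1}$.

Now let $a,b$ freely generate a free group, and let $q=\cos\varphi$,
$c=\sin\varphi$ with $\varphi/\pi$ irrational. Then $\rho(x_3^k)$ is a
non-trivial rotation of the plane $\mathbb R\oplus\mathbb R$, and it fixes the
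orthogonal complement. The operator $\rho([x_1^k,x_2^k])$ has the form
$(u,v)\mapsto(ru,v)$ with $r\neq\pm1$. It does not preserve this plane, so it
does not commute with $\rho(x_3^k)$.
\end{proof}

Composing $\rho$ with the epimorphism $Cb_n\to Cb_3$ which deletes the letters
$x_4,\dots,x_n$, we see that the number three in Theorem~\ref{main}(2) is
attained for every $n\geq 4$.

\section{The degree of a faithful representation}

\subsection{Two auxiliary facts}
Fix an algebraically closed field $\mathbb K$ of any characteristic. Let $d_n$ be
the least $d$ such that $Cb_n$ embeds in $PGL_d(\mathbb K)$, with $d_n=\infty$ if
there is none.

By \eqref{mccool}, for every $k\geq1$ the assignment
$\ve_{ij}\mapsto\ve_{ij}^k$ defines an endomorphism $\omega_k$ of $Cb_n$. It
sends $x_j$ to $x_j^k$. It is injective, since $\omega_k(\alpha)$ acts on
$\langle x_1^k,\dots,x_n^k\rangle$ as $\alpha$ acts on $F_n$. In particular,
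every subgroup of finite index in $Cb_n$ contains a copy of $Cb_n$.

\begin{lemma}\label{factor}
Let $m\geq2$ and let $F_m$ be embedded in $PGL(V)$, where $V$ is a
finite-dimensional space over $\mathbb K$. Suppose that every element of $Cb_m$
is induced by conjugation in $PGL(V)$. Then, as a module over the preimage
$\tilde F\subset GL(V)$ of $F_m$, the space $V$ has a composition factor of
dimension at least $d_m$.
\end{lemma}

\begin{proof}
Each composition factor $W$ gives a homomorphism $F_m\to PGL(W)$. The
intersection of the kernels is a solvable normal subgroup, so it is trivial. Two
non-trivial normal subgroups of $F_m$ intersect non-trivially. Hence $F_m$ embeds
in $PGL(W)$ for some $W$.

Let $\Gamma$ be the group of those elements of $PGL(W)$ which normalize $F_m$ and
induce an element of $Cb_m$. The normalizer of $\tilde F$ in $GL(V)$ permutes the
finitely many isomorphism classes of composition factors. So the image of
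$\Gamma$ in $Cb_m$ has finite index. The kernel is the centralizer of $F_m$ in
$PGL(W)$. By Schur's lemma, commutators of lifts embed it in the group of
characters of $F_m$ of order dividing $\dim W$, so it is finite.

Thus $\Gamma$ is a finitely generated linear group. By Mal'cev's theorem it is
residually finite, so it has a subgroup of finite index which meets the kernel
trivially. This subgroup contains a copy of $Cb_m$, and $\dim W\geq d_m$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{degree}
If $Cb_n$ has a faithful linear or projective representation of degree $d$ over
some field, then $d^2\geq1+\frac32\,n!$.
\end{theorem}

\begin{proof}
The center of $Cb_n$ is trivial, so it is enough to estimate $d_n$. Since
$d_2\geq2$, the theorem follows from the inequality
\begin{equation}\label{rec}
d_n^2-1\geq n\,(d_{n-1}^2-1),\qquad n\geq3 .
\end{equation}

Suppose that $Cb_n\subset PGL(V)$ with $\dim V=d_n=d<\infty$. If two invertible
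operators on $V$ commute up to a scalar, this scalar is a $d$-th root of unity.
So, after composing the embedding with $\omega_d$, we may assume that the lifts
of $\ve_{ij}$ and of $x_l$ to $GL(V)$ commute for $l\neq i$. By
Lemma~\ref{factor}, the lifts of $x_1,\dots,x_n$ act irreducibly.

Let $E_i$ be the subgroup generated by the $\ve_{ij}$ with $j\neq i$. It consists
of the automorphisms $x_i\mapsto f^{-1}x_if$, where $f$ is a word in the other
letters, so it is free of rank $n-1$. The copy of $Cb_{n-1}$ on the other letters
normalizes $E_i$ and acts on it in the natural way. Let $A_i\subset\End V$ be the
linear span of the lifts of the elements of $E_i$. By Lemma~\ref{factor} and
Burnside's theorem, $\dim A_i\geq d_{n-1}^2$.

Suppose that $a_1+\dots+a_n$ is a scalar, where $a_i\in A_i$. The operator $a_i$
commutes with the lifts of the $x_l$ for $l\neq i$. It also commutes with the
lift of $x_i$, because all the other summands do. By Schur's lemma $a_i$ is a
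scalar. So the subspaces $A_i/\mathbb K$ of $(\End V)/\mathbb K$ are linearly
independent, which proves \eqref{rec}.
\end{proof}

A \emph{local representation} of $C_n$ in the sense of \cite{KMRW} acts on
$U^{\otimes n}$. The braid generators and the transpositions act on adjacent
factors through two fixed solutions of the Yang--Baxter equation on $U\otimes U$.
Since $n!>(n/e)^n$, we obtain the following.

\begin{cor}
If $n\geq2$ and $n\geq e(\dim U)^2$, then no representation of $C_n$ on
$U^{\otimes n}$ is faithful. In particular, this holds for local representations.
\end{cor}

\section{The groups $Cb_n^+$ are linear}

\subsection{An HNN-extension}
For a group $G$ put
\[
\mathcal D(G)=\langle\,G\times G,\ t\mid t(g,g)t^{-1}=(g,g),\ g\in G\,\rangle .
\]
In the non-linear groups of Formanek and Procesi \cite{FP} the stable letter
conjugates the diagonal to one of the factors. Here it centralizes the diagonal,
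and the outcome is the opposite. The proof below uses a transcendental parameter,
as in Shalen's work on amalgamated products \cite{Sh}.

\begin{prop}\label{hnn}
If a countable group $G$ has a faithful unitary representation, then so does
$\mathcal D(G)$.
\end{prop}

\begin{proof}
Let $G\subset U(d)$. Adding a trivial summand, we may assume that $G$ contains no
scalars other than $1$. Give $M_d(\mathbb C)$ the inner product
$\frac1d\tr(AB^*)$, and let $V=\mathbb Ce\oplus M_d(\mathbb C)$ be the orthogonal
sum, with $\|e\|=1$. The group $G\times G$ acts on $V$ faithfully and unitarily:
$(g,h)$ fixes $e$ and sends $A$ to $gAh^{-1}$.

The orthonormal vectors $v_\pm=(e\pm I)/\sqrt2$ are fixed by the diagonal
$\Delta$. For $\gamma=(g,h)$, each of the four numbers
$\langle\gamma v_\pm,v_\pm\rangle$ equals
$\frac12\big(1\pm\frac1d\tr(gh^{-1})\big)$ for a suitable sign. If
$\gamma\notin\Delta$, then $gh^{-1}\neq\pm1$, so all four are non-zero.

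Let $\Pi_\pm$ be the orthogonal projections onto $\mathbb Cv_\pm$. Choose a
number $\theta$ with $|\theta|=1$ which is transcendental over the field
generated by the entries of the elements of $G$. Let $t$ act as
\[
1+(\theta-1)\Pi_++(\theta^{-1}-1)\Pi_- .
\]
This operator is unitary and commutes with $\Delta$, so we get a representation
of $\mathcal D(G)$.

Every element outside $G\times G$ can be written as
$\gamma_0t^{a_1}\gamma_1\cdots t^{a_r}\gamma_r$, where $r\geq1$, all
$a_i\neq0$, and $\gamma_1,\dots,\gamma_{r-1}\notin\Delta$. Its image is a Laurent
polynomial in $\theta$. The coefficient of $\theta^{|a_1|+\dots+|a_r|}$ is
$\gamma_0\Pi_\pm\gamma_1\cdots\Pi_\pm\gamma_r$, with the signs of the $a_i$, and
it is non-zero. So the image is not the identity.
\end{proof}

\subsection{The embedding of $Cb_{n+1}^+$}
For $f\in F_{n-1}$ let $\beta_f$ be the automorphism of $F_n$ which sends $x_n$
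to $f^{-1}x_nf$ and fixes $F_{n-1}$. Then $\beta_f\beta_{f'}=\beta_{ff'}$, and
$\alpha\beta_f\alpha^{-1}=\beta_{\alpha(f)}$ for $\alpha\in Cb_{n-1}^+$. This
gives the known decomposition $Cb_n^+\simeq F_{n-1}\rtimes Cb_{n-1}^+$ with the
natural action (see \cite{CCP}).

\begin{theorem}\label{plus}
For every $n\geq2$ the group $Cb_n^+$ has a faithful unitary representation. In
particular, it is linear.
\end{theorem}

\begin{proof}
We have $Cb_2^+\simeq\mathbb Z$. By Proposition~\ref{hnn}, it is enough to embed
$Cb_{n+1}^+$ in $\mathcal D(G)$ for $G=Cb_n^+$.

By Britton's lemma, the assignments $f\mapsto(\beta_f,1)$ for $f\in F_{n-1}$ and
$x_n\mapsto t$ identify $F_n$ with a subgroup $F$ of $\mathcal D(G)$. Write
$g\in G$ as $\beta_f\alpha$ with $\alpha\in Cb_{n-1}^+$, and put
\[
\hat g=(\alpha,g)=(\beta_f,1)^{-1}(g,g).
\]
The map $g\mapsto\hat g$ is a homomorphism; let $Q$ be its image. Conjugation by
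$\hat g$ acts on $F_{n-1}\subset F$ as $\alpha$, and it sends $t$ to
$(\beta_f,1)^{-1}t(\beta_f,1)$. So it acts on $F$ as $g$ acts on $F_n$.

The homomorphism $\mathcal D(G)\to G$ given by $(g,h)\mapsto h$, $t\mapsto1$
kills $F$ and sends $\hat g$ to $g$. Hence $Q\simeq G$ and $F\cap Q=1$. Therefore
$FQ\simeq F_n\rtimes Cb_n^+\simeq Cb_{n+1}^+$.
\end{proof}

\section{Questions}

\begin{enumerate}
\item Are the groups $Cb_n$ non-linear for $n\geq4$? The proof of
Proposition~\ref{four} needs both the reductivity of $\fh$ and the positivity of
$\tau$, and it does not apply to arbitrary complex representations.

\item Is the representation $Cb_3\to SO(8)$ of Proposition~\ref{eight} faithful
for generic $a,b,q,c$? If so, $C_n$ embeds in a compact Lie group exactly when
$n\leq3$.

\item Which simple Lie algebras are generated by an admissible system of three
non-zero operators?

\item Are the groups $Cb_n^+$ linear over $\mathbb Z$?
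\end{enumerate}

\end{document}
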